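# Finitely generated primitive axial algebras are finite-dimensional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rowen and Segev proved that an algebra generated by two primitive axes has dimension at most 3, and that all primitive axial algebras are of Jordan type. Finite-dimensionality has since been established for three and four generators. We prove it for any finite number of generators, over every field of characteristic not 2, with a bound depending only on that number. Over algebraically closed fields of characteristic 0 we also prove that a finitely generated algebra of Jordan type 1/2 is, modulo its radical, the direct sum of a Jordan algebra and a quotient of a Matsuo algebra.

## 1. Introduction

Throughout, $F$ is a field of characteristic not 2. Algebras need not be associative, commutative or unital. We write $L_a$ for left multiplication by $a$, and $A_{\mu,\nu}=\{x: ax=\mu x,\ xa=\nu x\}$.

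Following [RS1], a nonzero idempotent $a\in A$ is a *primitive axis of type* $(\lambda,\delta)$, where $\lambda,\delta\notin\{0,1\}$, if
$$A=(Fa\oplus A_{0,0})\oplus A_{0,\delta}\oplus A_{\lambda,0}\oplus A_{\lambda,\delta}$$
and this is a $\mathbb Z_2\times\mathbb Z_2$-grading. It is of *Jordan type* if $A_{0,\delta}=A_{\lambda,0}=0$. In that case the *Miyamoto involution* $\tau_a$ is the automorphism equal to $1$ on $Fa\oplus A_{0,0}$ and to $-1$ on $A_{\lambda,\delta}$. In a commutative algebra we say type $\eta$ for type $(\eta,\eta)$.

A set of *3-transpositions* is a conjugation-invariant set $D$ of involutions whose pairwise products have order at most 3. Its *Matsuo algebra* with parameter $\eta$ has basis $D$. The product $d\cdot e$ is $d$, $0$ or $\frac\eta2(d+e-ded)$ according as $de$ has order 1, 2 or 3.

### Previous results

The Main Theorem of Rowen and Segev [RS1] has two parts.

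1. An algebra generated by two primitive axes has dimension at most 3.
2. In an algebra generated by primitive axes, every primitive axis is of Jordan type.

In [RS2] they reduced the study of finitely generated primitive axial algebras to the commutative case with a single type $\eta$. For $\eta\ne\frac12$ these algebras are finite-dimensional quotients of Matsuo algebras, by Hall, Rehren and Shpectorov [HRS] (see also [HSS1]).

For $\eta=\frac12$, three axes generate an algebra of dimension at most 9 (Gorshkov and Staroletov [GS]). Four axes generate one of dimension at most 81 (De Medts, Rowen and Segev [DRS]). To my knowledge, finite-dimensionality was open for five or more axes; see the discussion in [R].

It is also conjectured that a connected algebra of Jordan type $\frac12$ is a Jordan algebra or a quotient of a Matsuo algebra; see [MS] and [GSS, Conjecture 1]. This is known for three generators [GS], for algebras with finitely many axes in characteristic 0 [GSS], and for algebras whose 2-generated subalgebras are all "solid" (Desmet [De]).

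### New results

**Theorem A.** *Let $A$ be an algebra over a field of characteristic not 2, generated by primitive axes of arbitrary types.*

1. *Any finitely many Miyamoto involutions generate a finite-dimensional subalgebra of $\operatorname{End}(A)$.*
2. *Every finitely generated subalgebra of $A$ is finite-dimensional.*
3. *There is a function $f$, independent of the field and of the types, such that $\dim A\le f(n)$ whenever $A$ is generated by $n$ primitive axes.*

An algebra of Jordan type $\frac12$ has a canonical associative symmetric bilinear form, recalled in Section 4. Its radical $A^\perp$ is a proper ideal.

**Theorem B.** *Let $F$ be algebraically closed of characteristic 0. Let $A$ be a commutative algebra generated by finitely many primitive axes of type $\frac12$. Then $A/A^\perp$ is the direct sum of a Jordan algebra and a quotient of a Matsuo algebra, either of which may be zero. In particular, if $A$ is simple, then it is a Jordan algebra or a quotient of a Matsuo algebra.*

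Theorem A extends the finiteness in part (1) of the Rowen–Segev theorem to any number of generators. Theorem B sharpens part (2) to a classification modulo the radical, in the type that remained open. The function $f$ is not made explicit, and the radical is not classified.

The main new idea is a partition of the axes into classes that are irreducible in the Zariski topology. Each class spans a Jordan algebra, with a modification in characteristic 3, and the classes are permuted by a 3-transposition group.

### Results quoted

Besides part (2) of the Rowen–Segev theorem, the proof of Theorem A uses two substantial results.

* **(CH)** A group generated by a set of 3-transpositions is locally finite (Cuypers and Hall [CH], [H]).
* **(ZK)** Call an element $x$ of a Lie algebra $\mathfrak L$ *extremal* if $[x,[x,\mathfrak L]]\subseteq Fx$. In characteristic not 2, a Lie algebra generated by finitely many extremal elements is finite-dimensional ([CSUW, Theorem 4.1], based on Zelmanov and Kostrikin [ZK]).

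Sections 3 and 4 reprove, in the form we need, facts due to [HRS], [HSS2], [RS2], [GSS] and [De]. Theorem B also uses textbook facts on Jordan algebras [J], algebraic groups [Hu] and composition algebras [CS].

## 2. Tame groups

For a subgroup $P\le GL(A)$, let $\operatorname{sp}P$ be its linear span in $\operatorname{End}(A)$. Call $G\le GL(A)$ *tame* if $\operatorname{sp}P$ is finite-dimensional for every finitely generated subgroup $P\le G$. Locally finite groups are tame.

**Lemma 2.1.** *Let $G\le GL(A)$.*

(a) *If $N$ is a tame normal subgroup and $G/N$ is locally finite, then $G$ is tame.*

(b) *If $G$ is generated by tame normal subgroups, then $G$ is tame.*

*Proof.* (a) If $P\le G$ is finitely generated, then $P\cap N$ has finite index in $P$, so it is finitely generated. The space $\operatorname{sp}P$ is a sum of finitely many translates of $\operatorname{sp}(P\cap N)$.

(b) The argument is modelled on the Hirsch–Plotkin theorem. It suffices to show that $HK$ is tame when $H$ and $K$ are tame normal subgroups. A finite subset of $HK$ lies in some $\langle P,Q\rangle$, where $P\le H$ is finitely generated and $Q=Q^{-1}\subseteq K$ is finite.

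The set $Q'=\{pqp^{-1}:p\in P,\ q\in Q\}$ lies in $K$. It also lies in the finite-dimensional space $\sum_{q\in Q}(\operatorname{sp}P)q(\operatorname{sp}P)$. Hence the algebra $\operatorname{sp}\langle Q'\rangle$ is generated by finitely many elements of $K$, and so is finite-dimensional. Finally, $\langle P,Q\rangle=\langle Q'\rangle P$. ∎

## 3. Reduction to type 1/2

From now on, *axis* means primitive axis of Jordan type. By [RS1] this loses nothing. We call $Fa\oplus A_{0,0}$ the *even* part and $A_{\lambda,\delta}$ the *odd* part for $a$. If $\phi_a(x)$ is the coefficient of $a$ in $x$, then
$$ax=\phi_a(x)a+\tfrac\lambda2(x-\tau_ax),\qquad xa=\phi_a(x)a+\tfrac\delta2(x-\tau_ax).\tag{1}$$
The map $\tau_a$ is a polynomial in $L_a$, and $\tau_{ga}=g\tau_ag^{-1}$ for every automorphism $g$.

**Lemma 3.1.** *Let $S$ be a set of axes and $G_S=\langle\tau_s:s\in S\rangle$. The following coincide: the subalgebra generated by $S$; the smallest subspace containing $S$ and invariant under all $L_s$, $s\in S$; and the span of $G_SS$.*

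*Proof.* The first space contains the second, which contains the third. The third is a subalgebra by (1). ∎

Let $a\ne b$ be axes of types $(\lambda,\delta)$ and $(\lambda',\delta')$. Decompose each with respect to the other:
$$b=\alpha a+c+w,\qquad a=\beta b+c'+w',\tag{2}$$
where $c,c'$ are the $(0,0)$-components and $w,w'$ are the odd components.

**Lemma 3.2.** *If $w=0$, then $ab=ba=0$. If $w\neq0$ and $\lambda\ne\delta$, then $\lambda+\delta=1$.*

*Proof.* If $w=0$, then $ab=ba=\alpha a$, so $a$ is an eigenvector of $L_b$. Being a nonzero idempotent different from $b$, it is neither in $Fb$ nor odd for $b$. Hence $\alpha=0$.

In the second case, $0\ne ab-ba=(\lambda-\delta)w=(\delta'-\lambda')w'$. So $w'$ is a nonzero multiple of $w$. Since $\tau_ba=a-2w'$ is idempotent, we get $2w'^2=(\lambda+\delta-1)w'$. The left side is even and the right side is odd, so both vanish. ∎

**Lemma 3.3.** *Suppose $A$ is commutative, $a\ne b$ have types $\eta,\theta$, and $ab\ne0$.*

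(a) *If $\eta=\theta$, then $\alpha=\beta$.*

(b) *If $\eta=\theta\ne\frac12$, then $(\tau_a\tau_b)^3=1$.*

(c) *If $\eta=\frac12$, then $\theta=\frac12$ and*
$$c^2=(1-\alpha)c,\qquad cw=\tfrac12(1-\alpha)w,\qquad w^2=\alpha(1-\alpha)a+\alpha c.\tag{3}$$

*Proof.* By Lemma 3.2, $w,w'\ne0$. Put $\sigma=ab-\theta a-\eta b$. Then
$$\sigma=\pi a-\eta c=\pi'b-\theta c',\qquad \pi=\alpha(1-\eta)-\theta,\quad \pi'=\beta(1-\theta)-\eta.$$
So $\tau_a$ and $\tau_b$ fix $\sigma$, and $\sigma a=\pi a$, $\sigma b=\pi'b$. Hence $\sigma w'=\pi w'$ and $\sigma w=\pi'w$.

Computing $ab$ in two ways gives $\alpha a-\theta w'=\beta b-\eta w$. This vector is nonzero, since $a$ is not odd for $b$. As $\sigma$ acts on it both by $\pi$ and by $\pi'$, we get $\pi=\pi'$. This proves (a).

The equation $\sigma w=\pi w$ reads $\eta\,cw=\pi(\eta-1)w$. The odd part of $b^2=b$ reads $w=2\alpha\eta w+2cw$. Together they give
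$$\eta=2\alpha(2\eta-1)+2\theta(1-\eta).$$

If $\eta=\theta\ne\frac12$, then $\alpha=\beta=\eta/2$. Now (1) gives $\tau_ab=\tau_ba$, so $\tau_a\tau_b\tau_a=\tau_b\tau_a\tau_b$. This proves (b).

If $\eta=\frac12$, then $\theta=\frac12$. Since $\sigma$ acts by $\pi=(\alpha-1)/2$ on $a,b,w$, it does so on $c$. This gives the first two formulas of (3). The third is the even part of $b^2=b$. ∎

Sections 4–6 prove the following.

**Proposition 3.4.** *Let $F$ be algebraically closed, and let $A$ be a commutative algebra spanned by its set $X$ of axes of type $\frac12$. Then $\langle\tau_a:a\in X\rangle$ is tame.*

*Proof of Theorem A from Proposition 3.4.* (1) We must show that the group generated by all Miyamoto involutions is tame. By Lemma 3.1, $A$ is spanned by axes. So, by Lemma 3.2, an axis with nonzero odd part has $(\lambda+\delta)/2\in\{\lambda,\frac12\}$. Every axis is therefore also an axis for the product $\frac12(xy+yx)$, with the same involution. We may thus assume that $A$ is commutative. After extending scalars, we may assume that $F$ is algebraically closed.

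Let $G_\eta$ be the normal subgroup generated by the involutions of the axes of type $\eta$. If $ab=0$, then $\tau_a$ fixes $b$ and commutes with $\tau_b$. So for $\eta\ne\frac12$, the group $G_\eta$ is locally finite by Lemma 3.3(b) and (CH).

The axes of type $\frac12$ span a subalgebra, on which $G_{1/2}$ induces a tame group by Proposition 3.4. By Lemma 3.3(c), $G_{1/2}$ fixes every other axis. Hence $G_{1/2}$ is tame. Now apply Lemma 2.1(b).

(2) A finite subset of $A$ lies in the subalgebra generated by a finite set $S$ of axes. This subalgebra is $\sum_{s\in S}(\operatorname{sp}G_S)s$, which is finite-dimensional by part (1).

(3) Suppose that algebras $A_k$, over fields $F_k$ of characteristic not 2, are each generated by $n$ axes, and that $\dim A_k\to\infty$. Take a nonprincipal ultraproduct of the pairs $(F_k,A_k)$. Being an axis is a first-order property, so the generators give $n$ axes in an algebra over a field of characteristic not 2.

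By part (2), the subalgebra they generate is spanned by finitely many monomials $m_1,\dots,m_d$, among which we include the generators. The statement that the span of $m_1,\dots,m_d$ is closed under multiplication is first-order. By Łoś's theorem, $\dim A_k\le d$ for infinitely many $k$, a contradiction. ∎

## 4. Curves of axes

For the rest of the paper, $F$, $A$ and $X$ are as in Proposition 3.4, and $G=\langle\tau_a:a\in X\rangle$. We write $A_0(a)$ and $A_{1/2}(a)$ for the eigenspaces of $L_a$.

By Lemma 3.3(a), $\phi_a(b)=\phi_b(a)$ for all $a,b\in X$. Since $X$ spans $A$, there is a unique symmetric bilinear form with $(a,x)=\phi_a(x)$ for $a\in X$. It is invariant under automorphisms, and (1) becomes
$$\tau_ax=x+4(a,x)a-4ax.\tag{4}$$
The involutive isometry $\tau_a$ is self-adjoint, hence so is $L_a$. Therefore $(xy,z)=(x,yz)$ for all $x,y,z$. It follows that $A_0(a)^2\subseteq A_0(a)$. So multiplication by an even element preserves each eigenspace of $L_a$, that is,
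$$[L_a,L_y]=0\quad\text{whenever }\tau_ay=y.\tag{5}$$
Also, (4) gives
$$\tau_ab-\tau_ba=(4(a,b)-1)(a-b).\tag{6}$$
In particular, if $(a,b)=\frac14$, then $\tau_ab=\tau_ba$ and $(\tau_a\tau_b)^3=1$.

For $p\in A$ and $\nu\in F$ define
$$\begin{aligned}
\Phi(p,\nu)(x)&=2p(px)-\nu\,px-(p,x)p,\\
\Psi(p,\nu)(x,y)&=4(px)(py)-(p,y)px-(p,x)py-(p,xy)p\\
&\qquad+\nu\,[\,p(xy)-x(py)-(px)y\,].
\end{aligned}$$
Both are homogeneous quadratic in $(p,\nu)$.

**Lemma 4.1.** *An idempotent $e$ with $(e,e)=1$ lies in $X$ if and only if $\Phi(e,1)=0$ and $\Psi(e,1)=0$.*

*Proof.* The decomposition $A=Fe\oplus e^\perp$ is $L_e$-invariant, and $\Phi(e,1)=0$ says that $L_e(2L_e-1)=0$ on $e^\perp$. Assume this. Then $Tx=x+4(e,x)e-4ex$ is $1$ on $Fe\oplus A_0(e)$ and $-1$ on $A_{1/2}(e)$. Expanding, and using $2e(ex)=ex+(e,x)e$, gives $Tx\cdot Ty-T(xy)=4\Psi(e,1)(x,y)$. ∎

Call a subset of $A$ *irreducible* if it lies in a finite-dimensional subspace and is irreducible in the Zariski topology. The next proposition is a form of the solidity theorems of [GSS] and [De]. The idea of counting zeros along a curve of idempotents comes from those papers.

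**Proposition 4.2.** *Let $a,b\in X$ and $\gamma=(a,b)$.*

(a) *If $\gamma=0$, then $a$ and $\tau_ba$ lie in an irreducible subset of $X$.*

(b) *If $\gamma\notin\{0,\frac14\}$, then some irreducible subset of $X$ contains $a$, $b$ and an axis $m$ with $\tau_ma=b$. Moreover, $[L_a,L_b]$ is a derivation of $A$.*

*Proof.* We may assume $a\ne b$ and $ab\ne0$. Use (2) and (3), with $\alpha=\gamma$. The vectors $a,w,c$ are pairwise orthogonal, and $(w,w)=2(a,w^2)=2\gamma(1-\gamma)$. Since $(b,b)=1$, we get $(c,c)=(1-\gamma)^2$.

(a) Each $a+tw$ is an idempotent of norm 1. For $t=0,-2,2$ it is one of the axes $a,\ \tau_ba,\ \tau_a\tau_ba$. The expressions $\Phi(a+tw,1)$ and $\Psi(a+tw,1)$ have degree at most 2 in $t$, so they vanish identically. Thus $a+Fw\subseteq X$.

(b) Put
$$p(s,t)=\gamma s^2a+st\,w+t^2c,\qquad \nu(s,t)=\gamma s^2+(1-\gamma)t^2.$$
By (3), $p^2=\nu p$, and also $(p,p)=\nu^2$. So $e(s:t)=p/\nu$ is an idempotent of norm 1 whenever $\nu\ne0$. We have $e(1:0)=a$, $e(1:1)=b$ and $\tau_ae(s:t)=e(s:-t)$.

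For $e=e(1:t)$ and $d=\gamma-(1-\gamma)t^2$, direct substitution gives
$$\nu(d,2\gamma t)=\gamma\,\nu(1,t)^2,\qquad a+4(e,a)e-4ea=e(d:2\gamma t).\tag{7}$$
In particular, $\tau_ba=e(2\gamma-1:2\gamma)$. So the binary quartics $\Phi(p,\nu)$ and $\Psi(p,\nu)$ vanish at
$$(1:0),\qquad(1:\pm1),\qquad(2\gamma-1:\pm2\gamma).$$
If $\gamma\ne\frac12$, these five points are distinct and both quartics vanish identically.

*The case $\gamma=\frac12$.* There are now four distinct points, so
$$\Phi(p,\nu)=st(s^2-t^2)\Phi_1,\qquad \Psi(p,\nu)=st(s^2-t^2)\Psi_1$$
with $\Phi_1,\Psi_1$ independent of $s,t$. The coefficient of $s^3t$ shows that
$$\Phi_1(x)=\gamma\,[\,2a(wx)+2w(ax)-wx-(w,x)a-(a,x)w\,].$$
This vanishes on each of $Fa$, $A_0(a)$ and $A_{1/2}(a)$. So $\Phi_1=0$.

Let $Z=\{x:\Psi_1(x,A)=0\}$. We show that $Z=A$. Put $a'=2c=\tau_ba$. The subalgebra $B=Fa+Fa'+Fw$ has identity $u=a+a'$, and $A=B\oplus B^\perp$ with $BB^\perp\subseteq B^\perp$.

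Let $v$ be either of $v_\pm=p(1,\pm\sqrt{-1})$. At these points $\nu=0$. Thus $v^2=0$, $\Phi(v,0)=0$, and $\Psi(v,0)$ is a nonzero scalar multiple of $\Psi_1$. If $vx=0$, then $(v,x)=(u,vx)=0$ and $(v,xy)=0$, so $x\in Z$. In particular $v_\pm\in Z$. Since $(v,u)=0$, we have $\Psi(v,0)(u,y)=2\Phi(v,0)(y)=0$. Hence $u\in Z$, and so $B\subseteq Z$.

By (5), $B^\perp$ is spanned by joint eigenvectors $x$ of $L_a$ and $L_{a'}$, with eigenvalues $\mu,\mu'\in\{0,\frac12\}$.

* Suppose $\mu\ne\mu'$. From $\Phi(v,0)=0$ we get $v(vx)=0$, so $v_\pm x\in Z$. Since $v_++v_-=a-a'$, it follows that $x\in Z$.
* Suppose $\mu=\mu'$. As $w$ is odd for both $a$ and $a'$, we have $u(wx)=(1-2\mu)wx$. By (5), $L_u$ commutes with $L_a,L_{a'},L_b$, hence with $L_w$. So also $u(wx)=2\mu\,wx$. Thus $wx=0$, whence $v_+x=0$ and $x\in Z$.

Therefore $\Psi_1=0$.

*Conclusion of (b).* In all cases, Lemma 4.1 shows that the irreducible set $\{e(1:t):\nu(1,t)\ne0\}$ lies in $X$. Choose $t$ with $\gamma-(1-\gamma)t^2=2\gamma t$. Then $t\neq0$, and the first identity in (7) gives $\nu(1,t)\ne0$. By the second, $m=e(1:t)$ satisfies $\tau_ma=b$.

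Finally, differentiate the automorphisms $\tau_a\tau_{e(1:t)}$ at $t=0$. By (4), this gives the derivation
$$x\mapsto \tfrac4\gamma\,\tau_a\big((w,x)a+(a,x)w-wx\big).$$
Evaluation on the three eigenspaces of $L_a$ shows that this map is $\frac8\gamma[L_a,L_w]$. By (5), it equals $\frac8\gamma[L_a,L_b]$. ∎

## 5. Classes of axes

Let $N$ be the group generated by all $\tau_x\tau_y$ with $x,y$ in a common irreducible subset of $X$. It is normal in $G$. Call the $N$-orbits on $X$ *classes*.

**Lemma 5.1.**

(a) *Every finite subset of a class lies in an irreducible subset of that class.*

(b) *If $(a,b)\notin\{0,\frac14\}$, then $a$ and $b$ lie in the same class.*

(c) *Every irreducible subset of $X$ lies in a single class.*

(d) *The group $G/N$ is locally finite.*

*Proof.* (a) Consider $g_1a,\dots,g_ra$ with $g_i\in N$. Write each $g_i$ as a product of generators, and concatenate these words. We obtain irreducible sets $Y_1,\dots,Y_l\subseteq X$ such that every $g_i$ has the form
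$$\tau_{x_1}\tau_{y_1}\cdots\tau_{x_l}\tau_{y_l},\qquad x_j,y_j\in Y_j,$$
with $x_j=y_j$ in the unused factors. All products of this form lie in $N$. By (4), applying them to $a$ defines a polynomial map on $\prod_j(Y_j\times Y_j)$. Its image is the required irreducible set.

(b) In Proposition 4.2(b) we have $\tau_m\tau_a\in N$ and $\tau_m\tau_aa=b$.

(c) Let $Y\subseteq X$ be irreducible. We first show that $a,y\in Y$ lie in the same class if $(a,y)\ne0$. By (b), we may assume $(a,y)=\frac14$. Then $z=\tau_ay$ and $a$ lie in the irreducible set $\tau_aY$, and $\tau_z\tau_aa=\tau_a\tau_ya=y$ by (6).

Now let $a,b\in Y$. The conditions $(a,y)\ne0$ and $(b,y)\ne0$ define nonempty open subsets of $Y$. These subsets meet, so $a$ and $b$ lie in the same class.

(d) If $(a,b)=\frac14$, then $(\tau_a\tau_b)^3=1$. If $(a,b)=0$, then $(\tau_b\tau_a)^2=\tau_{\tau_ba}\tau_a\in N$ by Proposition 4.2(a). Otherwise $\tau_a\tau_b\in N$ by Proposition 4.2(b). So the nontrivial images of the $\tau_a$ form a set of 3-transpositions generating $G/N$. Apply (CH). ∎

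If $a,b$ lie in a class $C$, then $\tau_a\tau_b\in N$ by (a). Hence $\tau_ab=\tau_a\tau_bb\in C$.

**Lemma 5.2.** *Let $C$ be a class. Either $(a,b)=\frac14$ for all $a,b\in C$, or $[L_a,L_b]$ is a derivation of $A$ for all $a,b\in C$.*

The first alternative includes $a=b$, so it occurs only in characteristic 3.

*Proof.* Suppose $(a_0,b_0)\ne\frac14$ for some $a_0,b_0\in C$. Given $a,b\in C$, choose an irreducible $Y\subseteq C$ containing $a,b,a_0,b_0$. The conditions $(y,z)\ne0$ and $(y,z)\ne\frac14$ define nonempty open subsets of $Y\times Y$, so their intersection is dense. On it, $[L_y,L_z]$ is a derivation by Proposition 4.2(b). This is a closed condition, so it holds on all of $Y\times Y$. ∎

## 6. Each class generates a tame group

**Proposition 6.1.** *Let $C$ be a class such that $[L_a,L_b]$ is a derivation of $A$ for all $a,b\in C$. Then $\langle\tau_a:a\in C\rangle$ is tame.*

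*Proof.* Let $S\subseteq C$ be finite, and let $J$ be the subalgebra it generates. By Lemma 3.1, $J$ is spanned by $C\cap J$. So $[L_x,L_y]$ is a derivation of $A$ for all $x,y\in J$.

**Step 1: $J$ satisfies the linearized Jordan identity** (compare [De]). Put
$$\Delta(x,y,z)=[L_{xy},L_z]+[L_{yz},L_x]+[L_{zx},L_y].$$
We claim that $\Delta(x,y,z)u=0$ for $x,y,z,u\in J$. Summing cyclically over $x,y,z$, we have
$$\Delta(x,y,z)u=\sum(xy)(zu)-\sum z(u(xy)).$$
The first sum is symmetric in all four variables. The second is symmetric in $x,y,z$. The derivation rule for $[L_z,L_u]$, applied to $xy$, says exactly that it is also symmetric in $z,u$. So $\Delta(x,y,z)u$ is totally symmetric.

By linearity, take one argument to be an axis $a\in C\cap J$ and each of the other three to be even or odd for $a$. Two of these three, say $x$ and $y$, have the same parity. If both are even, every term of $\Delta(a,x,y)$ vanishes by (5). If both are odd, then (5) gives $\Delta(a,x,y)=\frac12[L_x,L_y]+\frac12[L_y,L_x]=0$. This proves the claim.

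**Step 2: $J$ is finite-dimensional.** We use Tits's construction. On $\mathfrak L=(\mathfrak{sl}_2\otimes J)\oplus\operatorname{Der}J$, extend the bracket of $\operatorname{Der}J$ anticommutatively by
$$[d,\xi\otimes x]=\xi\otimes dx,\qquad
[\xi\otimes x,\zeta\otimes y]=[\xi,\zeta]\otimes xy+2\operatorname{tr}(\xi\zeta)\,[L_x,L_y]|_J.$$
The Jacobi identity is immediate when one argument is a derivation. For $\xi\otimes x$, $\zeta\otimes y$, $\omega\otimes z$, the component of the Jacobi sum in $\operatorname{Der}J$ is $2\operatorname{tr}([\xi,\zeta]\omega)\Delta(x,y,z)|_J=0$. The other component vanishes because
$$[[\xi,\zeta],\omega]=2\operatorname{tr}(\zeta\omega)\xi-2\operatorname{tr}(\xi\omega)\zeta.$$
So $\mathfrak L$ is a Lie algebra, also in characteristic 3.

Let $\mathsf e,\mathsf f,\mathsf h$ be the standard basis of $\mathfrak{sl}_2$, and let $a\in S$. The map $\operatorname{ad}(\mathsf e\otimes a)^2$ kills $\mathsf e\otimes J$, $\mathsf h\otimes J$ and $\operatorname{Der}J$. It sends $\mathsf f\otimes x$ to
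$$-2\,\mathsf e\otimes(2a(ax)-ax)=-2(a,x)\,\mathsf e\otimes a.$$
Thus $\mathsf e\otimes a$ is extremal, and similarly so is $\mathsf f\otimes a$.

By (ZK), these $2|S|$ elements generate a finite-dimensional subalgebra $\mathfrak L'$. It contains $\mathsf h\otimes a$ for $a\in S$, and $[\mathsf h\otimes a,\mathsf e\otimes x]=2\,\mathsf e\otimes ax$. By Lemma 3.1, $\mathsf e\otimes J\subseteq\mathfrak L'$. So $\dim J<\infty$.

**Step 3: the action on $A$.** For $a,b\in C\cap J$, the operator $[L_a,L_b]$ on $A$ is algebraic. Indeed, $J^\perp$ has finite codimension in $A$ and is invariant under $L_J$. On $J^\perp$ we have $\tau_x=1-4L_x$ for every $x\in C\cap J$. So (6) gives
$$\tau_a\tau_b\tau_a-\tau_b\tau_a\tau_b=(4(a,b)-1)(\tau_a-\tau_b)\quad\text{on }J^\perp.$$
Hence $\tau_a$ and $\tau_b$ generate an algebra of dimension at most 6 on $J^\perp$. Thus $[L_a,L_b]$ is algebraic on $J^\perp$ and on $A/J^\perp$, and therefore on $A$.

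For a derivation $d$ of $A$ we have $[d,L_x]=L_{dx}$. So $L_J+[L_J,L_J]$ is a finite-dimensional Lie subalgebra of $\operatorname{End}(A)$. It has a basis of algebraic operators, chosen among the $L_a$ and $[L_a,L_b]$ with $a,b\in C\cap J$.

The unital associative algebra it generates is spanned by the ordered monomials in this basis, by Poincaré–Birkhoff–Witt. It is therefore finite-dimensional. It contains $\tau_s$ for every $s\in S$. ∎

*Proof of Proposition 3.4.* For each class $C$, the group $\langle\tau_a:a\in C\rangle$ is tame. In the first case of Lemma 5.2 this follows from (6) and (CH). In the second it is Proposition 6.1.

Hence $N_C=\langle\tau_a\tau_b:a,b\in C\rangle$ is tame. It is a normal subgroup of $N$, because $C$ is an $N$-orbit. By Lemma 5.1(c), the groups $N_C$ generate $N$. So $N$ is tame by Lemma 2.1(b), and $G$ is tame by Lemmas 5.1(d) and 2.1(a). ∎

This completes the proof of Theorem A.

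## 7. Proof of Theorem B

Now $F$ has characteristic 0. By Theorem A, $\dim A<\infty$. Passing to the quotient, we assume $A^\perp=0$.

By Lemma 4.1, $X$ is a closed subvariety of $A$. The group $N$ is generated by irreducible constructible sets containing 1, so it is closed and connected [Hu, §7.5]. By Lemma 5.1(c), the classes are the irreducible components of $X$. In particular there are finitely many.

For a class $C$, let $J_C$ be its span, and let $V_C$ be the span of the differences of its elements. By Lemma 5.2 and Step 1 above, $J_C$ is a Jordan algebra.

### 7.1. The graph of classes

Let $C\ne C'$ be classes. By Lemma 5.1(b) and irreducibility, the form is constant on $C\times C'$, with value $0$ or $\frac14$. In particular $V_C\perp C'$. Call the two classes *adjacent* if the value is $\frac14$. Let $a\in C$ and $b\in C'$.

* If the classes are not adjacent, then $4ab=a-\tau_ba=b-\tau_ab$ lies in $V_C\cap V_{C'}$, by Proposition 4.2(a). So $ab$ is orthogonal to every class, and $ab=0$.
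* If they are adjacent, then $\tau_ab=\tau_ba$ lies in a third class adjacent to both, and $b=\tau_a\tau_ba$.

Thus $A$ is the orthogonal direct sum of the ideals spanned by the connected components of this graph. We may assume that the graph is connected, and must show that $A$ is a Jordan algebra or a Matsuo quotient.

If there is one class, then $A$ is a Jordan algebra. So assume there are several. Then there are at least three, $G$ is transitive on $X$, and $\tau_a\ne1$ for all $a\in X$.

Call $D\subseteq X$ a *Matsuo set* if it spans $A$, is invariant under $\tau_a$ for $a\in D$, and any distinct $a,b\in D$ satisfy $ab=0$ or $(a,b)=\frac14$.

If a Matsuo set exists, then $A$ is a Matsuo quotient. To see this, suppose $\tau_a=\tau_{a'}$ with $a,a'\in D$, and choose $b\in D$ moved by $\tau_a$. Then $(a,b)=(a',b)=\frac14$, so $\tau_ba=\tau_ab=\tau_{a'}b=\tau_ba'$ and $a=a'$. Hence $D$ is in bijection with the set of 3-transpositions $\{\tau_a:a\in D\}$, and (4) is the Matsuo multiplication rule.

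### 7.2. The algebras $J_C$

Let $x$ lie in the nil radical $\mathcal R$ of $J_C$. For $a\in C$ we have $(a,x)a=2a(ax)-ax\in\mathcal R$, so $(a,x)=0$. Hence $4ax=x-\tau_ax\in\mathcal R\cap V_C$. This vector is orthogonal to every class, so $J_C\mathcal R=0$.

By the Wedderburn principal theorem, $J_C=J'\oplus\mathcal R$ with $J'$ a semisimple subalgebra. Then $J_C=J_C^2=J'$. Each axis lies in one simple summand and $C$ is irreducible, so $J_C$ is simple.

By the proof of Proposition 4.2(b) and density, $\mathfrak n=\operatorname{Lie}N$ contains $[L_a,L_b]$ for all $a,b\in C$. Every derivation of $J_C$ is inner. Hence $N$ maps onto $K=\operatorname{Aut}(J_C)^\circ$. This group is transitive on primitive idempotents, so $C$ is the set of all primitive idempotents of $J_C$.

If $J_C=F$, all classes are points and $X$ is a Matsuo set. Assume otherwise. Every simple Jordan algebra other than $F$ contains primitive idempotents with inner product $\frac14$. Choose such a pair $b,b'$ in a class adjacent to $C$.

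The element $g=\tau_b\tau_{b'}\in N$ satisfies $g^3=1$, so its image lies in a maximal torus of $K$. It fixes no $a\in C$: otherwise $\tau_ab=\tau_ba=\tau_{b'}a=\tau_ab'$. So the stabilizer in $K$ of a primitive idempotent has smaller rank than $K$.

The simple Jordan algebras other than $F$ are listed below. Here $H_r(\mathbb K)$, $r\ge3$, denotes Hermitian matrices over a composition algebra $\mathbb K$. Groups are given up to isogeny and connected components.

| Algebra | $K$ | Stabilizer |
|---|---|---|
| spin factor $F\oplus F^r$, or $H_r(F)$ | $SO_r$ | $SO_{r-1}$ |
| $H_r(\mathbb K)$, $\dim\mathbb K=2$ | $SL_r$ | $GL_{r-1}$ |
| $H_r(\mathbb K)$, $\dim\mathbb K=4$ | $Sp_{2r}$ | $Sp_2\times Sp_{2r-2}$ |
| $H_3(\mathbb K)$, $\dim\mathbb K=8$ | $F_4$ | $Spin_9$ |

The rank drops only in the first row, with $r$ even. So there is a nondegenerate quadratic space $(U,q)$ of dimension $2k$ such that one of the following holds.

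* **(I)** $J_C=F\mathbf 1\oplus U$ is the spin factor, and $C=\{\frac12(\mathbf 1+u):q(u)=1\}$.
* **(II)** $k\ge2$, $J_C$ consists of the self-adjoint operators on $U$, and $C=\{u\otimes u:q(u)=1\}$.

In both cases $\operatorname{Der}J_C=\mathfrak{so}(U)$. The involution of the axis given by $u$ acts on $\mathfrak{so}(U)$ as conjugation by the reflection in $u$.

### 7.3. The case $k=1$

Here $N$ embeds in a product of copies of $SO_2$, so it is a torus. It rotates the circle $C$ through a nontrivial character $\alpha_C$, defined up to sign. We write characters additively.

For $a\in C$, the involution $\tau_a$ centralizes $\ker\alpha_C$ and negates $\alpha_C$. So it acts on the character lattice as a reflection $s_C$, with
$$\chi-s_C\chi\in\mathbb Z\alpha_C\quad\text{for every character }\chi.\tag{8}$$
Thus the $\pm\alpha_C$ form a root system. Its Weyl group is transitive on the roots, so it is irreducible and simply laced.

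Distinct classes give distinct reflections. Indeed, suppose $s_C=s_{C'}$ with $C\neq C'$, and take $a\in C$, $b\in C'$, $g\in N$. Then $\tau_a\tau_b$ centralizes $N$. Both $\tau_a\tau_b$ and $\tau_{ga}\tau_b$ have order dividing 6, so $(\tau_{ga}\tau_a)^6=1$. But $\alpha_C(\tau_{ga}\tau_a)=\alpha_C(g)^2$ can be any element of $F^\times$, a contradiction.

It follows that $s_Cs_{C'}$ has order 3 for adjacent classes and order 2 for distinct nonadjacent classes. Choose axes $a_1,\dots,a_r$ in the classes of a system of simple roots. Their involutions satisfy the Coxeter relations, so they generate a group $W$ that maps isomorphically onto the Weyl group.

The stabilizer in $W$ of the class of $a_1$ is generated by $\tau_{a_1}$ and the reflections in the roots orthogonal to the root of $a_1$. The latter are involutions of axes in nonadjacent classes, so all these generators fix $a_1$. Hence $Wa_1$ meets each class exactly once.

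Let $T=\{g\in N:g^3=1\}$ and $D=TWa_1$. The involutions of the elements of $D$ lie in the group $TW$, so they preserve $D$. By (8), $\alpha_C$ is not divisible by 3 in the character lattice, so $\alpha_C(T)$ has order 3.

Thus $D\cap C$ corresponds to three unit vectors with mutual inner products $-\frac12$. These three axes span $J_C$ and have mutual inner products $\frac14$. So $D$ is a Matsuo set.

### 7.4. The graph of classes when $k\ge2$

The solvable radical of $\mathfrak n$ acts trivially on each $J_C$, so $\mathfrak n$ is semisimple. Let $\mathfrak n_C\cong\mathfrak{so}(U)$ be the ideal complementary to the kernel of the action on $J_C$. For $a\in C$, the involution $\tau_a$ centralizes that kernel. It acts on $\mathfrak n_C$ as conjugation by a reflection.

If $C,C'$ are adjacent, then $\mathfrak n_C\cap\mathfrak n_{C'}\ne0$. Otherwise $\tau_a\tau_b$, for $a\in C$ and $b\in C'$, would act on $\mathfrak n$ with order 2.

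Let $R_C\subseteq\operatorname{Aut}\mathfrak n$ be the set of images of the $\tau_a$, $a\in C$. Then $R_C\ne R_{C'}$ whenever $C\ne C'$. This is because $R_CR_C$ contains elements of infinite order, while all elements of $R_CR_{C'}$ have order at most 3.

Suppose $k\ge3$. Then $\mathfrak n_C$ is simple, so $\mathfrak n=\mathfrak n_C$ for all $C$. The sets $R_C$ are conjugate in $\operatorname{Aut}\mathfrak n$, and $R_C$ is normalized by the image of $O(U)$. That image has index 3 in $\operatorname{Aut}\mathfrak{so}(U)$ if $k=4$, and index 1 otherwise. Hence $k=4$ and there are exactly three classes.

Suppose $k=2$. Then $\mathfrak n=\mathfrak s_1\oplus\dots\oplus\mathfrak s_n$ with $\mathfrak s_i\cong\mathfrak{sl}_2$, and each $\mathfrak n_C$ is some $\mathfrak s_i\oplus\mathfrak s_j$. The set $R_C$ consists of all involutions that interchange $\mathfrak s_i,\mathfrak s_j$ and fix the other summands pointwise. So $C$ is determined by $\{i,j\}$. The pairs that occur form a connected graph on $\{1,\dots,n\}$. Hence $G$ induces $S_n$ on the summands, and all pairs occur.

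In both cases, then, the classes can be labelled $C_{ij}$ by the 2-subsets of $\{1,\dots,n\}$, so that the involutions from $C_{ij}$ permute the classes as the transposition $(ij)$. Here either $k=2$ and $n\ge3$, or $k=4$ and $n=3$. By §7.1, two distinct classes are adjacent exactly when their labels meet.

### 7.5. Coordinates when $k\ge2$

Choose $a_i\in C_{i,i+1}$. By the Coxeter relations, $(i,i+1)\mapsto\tau_{a_i}$ defines an action of $S_n$ on $A$. Put $C=C_{12}$, $J=J_C$ and $o=a_1$.

Permutations fixing 1 and 2 act trivially on $J$. So for $x\in J$ we may define $x_{ij}=\rho x$, where $\rho\in S_n$ is any permutation with $\rho(1)=i$ and $\rho(2)=j$. For $x,y\in C$, define $x*y\in C$ by
$$(x*y)_{13}=\tau_{x_{12}}y_{23}=\tau_{y_{23}}x_{12}.$$
Then for distinct $i,j,l$,
$$\tau_{x_{ij}}y_{jl}=(x*y)_{il},\qquad x_{ji}=(\tau_ox)_{ij}.\tag{9}$$
Since $\tau_{o_{ij}}$ acts as $(ij)$, the element $o$ is an identity for $*$. For fixed $x\in C$, the maps $y\mapsto x*y$ and $y\mapsto y*x$ are restrictions of automorphisms of $J$. In particular, $*$ extends to a bilinear map $J\times J\to J$.

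**Case (I).** Automorphisms fix $\mathbf 1$. Therefore $\mathbf 1*\mathbf 1=2\cdot\mathbf 1$ and $U*\mathbf 1=\mathbf 1*U=0$, so
$$\tfrac12(\mathbf 1+u)*\tfrac12(\mathbf 1+v)=\tfrac12\big(\mathbf 1+\tfrac12u*v\big).$$
The bilinear product $\frac12u*v$ on $U$ has an identity and takes pairs of unit vectors to unit vectors. So it makes $U$ a composition algebra $\mathbb K$, whose conjugation is $\tau_o$. By §7.4, $\mathbb K$ is a quaternion algebra, or it is an octonion algebra and $n=3$. Hence $H_n(\mathbb K)$ is a Jordan algebra.

Send the axis $(\frac12(\mathbf 1+u))_{ij}$ to the primitive idempotent
$$[u]_{ij}=\tfrac12(E_{ii}+E_{jj}-uE_{ij}-\bar uE_{ji})\in H_n(\mathbb K).$$
On each class this comes from an embedding of the spin factor. Idempotents with disjoint labels have product zero. For distinct $i,j,l$, the idempotents $[u]_{ij}$ and $[v]_{jl}$ have inner product $\frac14$ for the trace form, and (4) gives $\tau_{[u]_{ij}}[v]_{jl}=[uv]_{il}$.

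So, by (9), the assignment preserves inner products and the Miyamoto action. The $[u]_{ij}$ span $H_n(\mathbb K)$, and both forms are nondegenerate. The assignment therefore extends to a linear bijection, which is multiplicative by (4). Thus $A$ is a Jordan algebra.

**Case (II).** The symmetric matrix $(u\otimes u)*(v\otimes v)$ has rank at most 1, and its entries are polynomials of bidegree $(2,2)$ in $(u,v)$. By unique factorization it equals $h\cdot m\otimes m$, where $h$ is a bihomogeneous polynomial and $m$ is a bihomogeneous polynomial vector.

Since $*$ is injective in each variable on $C$, the vector $m$ has positive degree in both $u$ and $v$. So $m$ is bilinear and $h$ is constant, and we may take $h=1$. Taking traces gives $q(m(u,v))=q(u)q(v)$.

Write $o=e\otimes e$. Each of the linear maps $m(e,\cdot)$ and $m(\cdot,e)$ is $\pm1$, and evaluation at $e$ shows that the signs agree. Replacing $m$ by $-m$ if necessary, $(U,m)$ is a quaternion or octonion algebra with identity $e$. Moreover $\tau_o(u\otimes u)=\bar u\otimes\bar u$.

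As $F$ is algebraically closed of characteristic 0, this algebra contains the set $\Lambda$ of the 24 Hurwitz units or of the 240 units of the integral octonions, respectively [CS]. The set $\Lambda$ is closed under multiplication and conjugation, and it is a root system of type $D_4$ or $E_8$. Put
$$D=\{(u\otimes u)_{ij}:u\in\Lambda,\ i\ne j\}.$$

This set is invariant under its Miyamoto involutions: within a class because $\Lambda$ is a root system, and between classes by (9). Two distinct elements of $D$ in one class are orthogonal projections with product zero, or have inner product $\frac14$.

Finally, the $u\otimes u$ with $u\in\Lambda$ span $J$. For $D_4$ this is clear from the roots $\pm e_i\pm e_j$. For $E_8$, the 36 positive roots of a subsystem $A_8$ already give a basis. So $D$ is a Matsuo set, and Theorem B is proved. ∎
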